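\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Higher cluster structures come from exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $m$-cluster category of an acyclic quiver, every almost complete $m$-cluster tilting object has exactly $m+1$ complements, and exchange follows the coloured quiver mutation of Buan and Thomas. We study the generalized $m$-cluster categories which keep this behaviour under all mutations. For $m\geq 3$, we prove that their mutations are always induced by the braid group action on the exceptional collections of a single directed dg algebra $A$. For quivers with $n$ vertices and $m\geq\max(3,n-1)$, this leads to a classification: the behaviour occurs exactly when $A$ can be chosen so that each pair in the braid orbit of its simple modules has morphisms in at most one degree. If also $m\geq 2n-4$, the category is the $m$-cluster category of $A$.
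\end{abstract}

\maketitle

\section{Introduction}

Wr{\aa}lsen \cite{W} and Zhou--Zhu \cite{ZZ} showed that an almost complete $m$-cluster tilting object in the $m$-cluster category of an acyclic quiver has exactly $m+1$ complements. The middle terms of the $m+1$ exchange triangles have no summands in common \cite{ZZ}. Buan and Thomas \cite{BT} encoded these middle terms in a coloured quiver, which has no loops and only one colour from any vertex to any other, and they found its mutation rule. They expressed the hope that this would explain mutation in more general $(m+1)$-Calabi-Yau categories.

For $m=1$ the general theory exists. Derksen, Weyman and Zelevinsky \cite{DWZ} proved that, over an uncountable field, every quiver without loops and $2$-cycles has a \emph{non-degenerate} potential, that is, one whose mutations never produce $2$-cycles. The associated cluster categories were constructed by Amiot \cite{Am}. Guo \cite{G1} extended her construction to $(m+2)$-Calabi-Yau dg algebras $\Pi$. In \cite{G2} she proved that there are exactly $m+1$ complements at a vertex without loops, and proposed a rigidity condition, modelled on \cite{DWZ}, to keep loops from appearing. Mutation of the dg algebras themselves was described by Oppermann \cite{Op}.

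The aim of this paper is to find out which $\Pi$ are non-degenerate, in the sense that the exchange pattern of the acyclic case survives all mutations (Definition \ref{nondeg} and Proposition \ref{exchange}). For $m\geq3$ the answer is much more restrictive than for $m=1$.

Let $\Pi$ be a good completed deformed preprojective dg algebra in the sense of \cite{G2}, whose double quiver has $n$ vertices and no loops. Given a total order of the vertices, let $A$ be the quotient of $\Pi$ in which only the increasing arrows are kept. The simple $A$-modules form an exceptional collection. We call $A$ \emph{totally pure} if, in each collection of its braid group orbit, any two objects have morphisms in at most one degree.

\begin{thm}\label{main}
\begin{itemize}
\item[1)] Let $m\geq3$ and let $\Pi$ be non-degenerate. Then the vertices can be ordered so that every sequence of mutations of $\Pi$ is induced by braid moves and shifts of exceptional collections over $A$. The Calabi-Yau completion of $A$ is non-degenerate, and it has the same coloured quiver as $\Pi$ after every sequence of mutations.
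\item[2)] For any $m\geq1$, if $A$ is totally pure for some order, then $\Pi$ is non-degenerate.
\item[3)] For $m\geq\max(3,n-1)$, the converse of {\rm 2)} holds.
\item[4)] For $m\geq\max(3,2n-4)$, the dg algebra $\Pi$ is non-degenerate if and only if, for some order, $A$ is totally pure and $\Pi$ is its Calabi-Yau completion.
\end{itemize}
\end{thm}

Part 1) is the main result. It has no hypothesis on the quiver or the superpotential, and it is false for $m=1$ (Remark \ref{limits}). Part 2) gives exactly $m+1$ complements throughout the mutation class for projective spaces, del Pezzo surfaces and weighted projective lines. We do not settle the case $m=2$ of part 1), nor part 3) in the range $3\leq m<n-1$. All our statements concern objects reachable by mutation.

Several earlier works go from exceptional collections to mutation. Bridgeland \cite{Br} and Bridgeland--Stern \cite{BS} express tilts on local Calabi-Yau varieties by braid moves; see also \cite{CC}. Part 2) extends this idea. Collections with morphisms in one degree were used by Macr\`i \cite{Ma}. For ordinary quivers, Fomin and Neville \cite{FN} relate mutation to the braid action when a suitable cyclic order exists, and describe such orders by winding numbers of chordless cycles. Our weights are coloured analogues of their winding numbers. What is new is that for $m\geq3$ non-degeneracy \emph{forces} the order to exist. The first step of the proof adapts the reduction behind Truemper's theorem on signed graphs \cite{Tr,CGK}.

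In Section 2, we define non-degeneracy and translate it into a statement about complements. In Section 3, we determine the colours of chordless cycles and introduce weights. In Section 4, we prove that admissible orders exist. In Section 5, we pass to exceptional collections and prove parts 1) and 2). Section 6 contains parts 3) and 4) and the examples.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero. We write $\Hom^p(X,Y)=\Hom(X,\Sigma^pY)$ and $\Hom^*=\bigoplus_p\Hom^p$. A family of objects is \emph{pure} if $\Hom^*(X,Y)$ is concentrated in at most one degree for any two different members $X,Y$.

\section{Complements and non-degeneracy}

Let $\Pi=\widehat\Pi(Q,m+2,W)$ be good \cite{VdB,G2}. It is the completed path algebra on the arrows of a finite double quiver $\overline Q$, which have degrees in $[-m,0]$, and on one loop $t_i$ of degree $-m-1$ at each vertex. The superpotential $W$ has degree $1-m$, involves cycles of length at least $3$, and satisfies $\{W,W\}=0$. The differential is given by $da=\{W,a\}$ on $\overline Q$ and $dt_i=e_i\sum_a[a,a^*]e_i$.

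Let $\cD$ be the thick subcategory generated by the simple modules $S_1,\dots,S_n$. It is $(m+2)$-Calabi-Yau. We draw the arrows so that, for $0\le c\le m$, those of degree $-c$ from $i$ to $j$ are dual to a basis of $\Hom^{c+1}(S_i,S_j)$. They are said to have \emph{colour} $c$.

An object $Y$ is \emph{spherical} if $\Hom^*(Y,Y)$ is $k$ in degrees $0$ and $m+2$ and vanishes otherwise. It defines an autoequivalence $T_Y$ of $\cD$ \cite{ST}, with $T_Y^{-1}Y\simeq\Sigma^{m+1}Y$ and triangles
\begin{equation}\label{twist}
T_Y^{-1}X\to X\to \Hom^*(X,Y)^*\otimes Y\to\Sigma T_Y^{-1}X .
\end{equation}

Let $\cS=(S_i)$ be the family of simple objects of a length heart of $\cD$, and let $S_j$ be spherical. The \emph{mutation} $\mu_j\cS=(S_i')$ is given by $S'_j=\Sigma S_j$ and by the universal extensions
\begin{equation}\label{tilt}
S_j^{a_i}\to S_i'\to S_i\to\Sigma S_j^{a_i},\qquad a_i=\dim\Hom^1(S_i,S_j),\quad i\neq j .
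\end{equation}
It is again the family of simple objects of a length heart, and the dual construction is its inverse \cite{KQ}. A \emph{seed} is a family obtained from the simple $\Pi$-modules by such mutations and their inverses. Its \emph{coloured quiver} has $\dim\Hom^{c+1}(S_i,S_j)$ arrows of colour $c$ from $i$ to $j$, for $0\leq c\leq m$.

\begin{defn}\label{nondeg}
The dg algebra $\Pi$ is \emph{non-degenerate} if every seed is pure and consists of spherical objects.
\end{defn}

Thus all the coloured quivers are loop-free and monochromatic, as required in \cite{BT}. For $m=1$ this is the notion of \cite{DWZ}.

For the rest of this section, assume that $H^0\Pi$ is finite dimensional, and let $\cC_\Pi=\operatorname{per}\Pi/\cD$. An $m$-cluster tilting object is \emph{reachable} if it is the image of a silting object $\bigoplus Z_i$ obtained from $\Pi$ by iterated irreducible mutations. By \cite[Theorem 7.4]{G2}, the dg endomorphism algebra of this silting object is quasi-isomorphic to a good dg algebra $\Pi'$. The simple $\Pi'$-modules are the family dual to $(Z_i)$. Left mutation of $Z_j$ corresponds to $\mu_j$, as one sees by applying $\Hom^*(-,S_i')$ to the exchange triangle; cf.\ \cite{KY}.

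If $\Pi'$ has no loop at $j$, Guo proved that there are exactly $m+1$ complements at $j$. She also proved that the middle terms of the $m+1$ exchange triangles are given by the arrows at $j$ of the colours $0,\dots,m$, respectively \cite[Proposition 4.10, Theorems 6.3 and 7.4]{G2}.

\begin{prop}\label{exchange}
The dg algebra $\Pi$ is non-degenerate if and only if each reachable $m$-cluster tilting object $T=\bigoplus T_i$ satisfies the following for all $j$:
\begin{itemize}
\item[a)] $T/T_j$ has exactly $m+1$ complements;
\item[b)] the Gabriel quiver of $\End(T)$ has no loop at $j$;
\item[c)] no indecomposable occurs in the middle terms of two of the exchange triangles at $j$.
\end{itemize}
If $m+1$ is prime, then {\rm c)} can be replaced by the absence of $2$-cycles in the Gabriel quiver. If moreover $HH_0(\Pi)\simeq k^n$, for instance if $\Pi$ is $m$-rigid in the sense of \cite{G2}, then {\rm a)} alone suffices.
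\end{prop}

\begin{proof}
For the first claim, by the results just quoted, it remains to show that a) and b) exclude loops of $\Pi'$ at $j$ in the degrees $[-m,0]$. Let $\Lambda$ be the quotient of $\Pi'$ by the other vertices. The Iyama--Yoshino reduction of $\cC_\Pi$ at $T/T_j$ is $\cC_\Lambda$ \cite[Section 5]{IYa}, and all the shifts of $\Lambda$ give complements \cite[Theorem 4.9]{IYo}. Any $m+1$ consecutive shifts are pairwise non-isomorphic, by rigidity. So a) gives $\Sigma^{m+1}\Lambda\simeq\Lambda$ in $\cC_\Lambda$. By \cite[Lemma 5.1]{G2},
$$H^{-p}\Lambda\simeq\Hom_{\cC_\Lambda}(\Lambda,\Sigma^{m+1-p}\Lambda)=0\qquad(1\leq p\leq m).$$
By b) there is no loop of degree $0$. Hence a loop of maximal degree has zero differential, and it is not a boundary because $W$ is reduced. Its degree therefore cannot lie in $[-m,-1]$.

Now assume that all members of all seeds are spherical. Fix $i\ne j$ and put $v_c=\dim\Hom^{c+1}(S_i,S_j)$ for $0\leq c\leq m$, reading $c$ modulo $m+1$. Let $X=S_i'$. From \eqref{tilt} we get
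$$\dim\Hom^{p+1}(X,S_j)=v_p\quad(1\le p\le m+1),\qquad \dim\Hom^p(X,S_i)=v_0v_{-p}\quad(1\le p\le m).$$
The first formula says that $\mu_j$ rotates the sequence $(v_c)$. Since $X$ is spherical, we have $\Hom^p(X,S_i)\simeq\Hom^{p+1}(X,S_j)^{v_0}$ for $1\leq p\leq m$. So $v_0\neq0$ implies $v_p=v_{-p}$ for all $p$. By rotation, the support of $(v_c)$ is symmetric about each of its elements. If it contains $x\neq y$, it contains $x+\ZZ(y-x)$. When $m+1$ is prime this gives $v_0\neq0\neq v_m$, a $2$-cycle in the Gabriel quiver.

Finally, $HH_0(\Pi')\simeq HH_0(\Pi)$ by \cite[Section 7]{G2}. A loop of degree $0$ gives a class in $HH_0(\Pi')$ independent of the vertices. So does a $2$-cycle of degree $0$ if there is no loop of degree $-1$, since then no boundary contains a cycle of length $2$. This proves the last claim.
\end{proof}

\section{Chordless cycles and weights}

In Sections 3 and 4, \emph{$\Pi$ is non-degenerate and $m\geq3$}. We no longer assume that $H^0\Pi$ is finite dimensional.

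The \emph{graph} of a seed has an edge between $i\neq j$ when $\Hom^*(S_i,S_j)\neq0$. This space then lies in a degree $c_{ij}+1$, where $0\leq c_{ij}\leq m$ and $c_{ij}+c_{ji}=m$. Let $\cG$ be the class of induced subgraphs of graphs of seeds. Each $G\in\cG$ is taken together with its seed, so that $G'=\mu_jG\in\cG$ is defined for every vertex $j$ of $G$. When we mutate at $j$, we write $I$ for the set of neighbours $i$ with $c_{ij}=0$, and $O$ for the set of the other neighbours. We need the following part of the rule of Buan and Thomas.

\begin{lem}\label{rule}
\begin{itemize}
\item[1)] The neighbours $v$ of $j$ are the same in $G$ and $G'$, and $c'_{vj}\equiv c_{vj}-1 \pmod{m+1}$.
\item[2)] For $i\in I$ and $u\in O$, one of the following holds:
\begin{itemize}
\item[a)] $i,u$ are not adjacent in $G$, and $c'_{iu}=c_{ju}$;
\item[b)] $c_{iu}=c'_{iu}=c_{ju}$;
\item[c)] $c_{iu}=c_{ju}+1$, and either $i,u$ are not adjacent in $G'$ or $c'_{iu}\in\{c_{ju},c_{ju}+1\}$.
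\end{itemize}
In particular, $i$ and $u$ are adjacent in at least one of the two graphs.
\item[3)] Nothing changes for the other pairs of vertices.
\item[4)] $\mu_j^{m+1}\cS\simeq T_{S_j}^{-1}\cS$. In particular, $\mu_j^{m+1}G$ and $G$ are the same coloured graph.
\end{itemize}
\end{lem}

\begin{proof}
By purity, $S_v'=T_{S_j}^{-1}S_v$ for $v\notin O\cup\{j\}$, and $S'_v=S_v$ for $v\notin I\cup\{j\}$. This gives 1) and 3). It also gives 4), since each neighbour belongs to $I$ exactly once during $m+1$ mutations. Statement 2) follows from the purity of $\mu_j\cS$ and the long exact sequence
$$\Hom^p(S_i,S_u)\to\Hom^p(S'_i,S_u)\to\Hom^p(S_j,S_u)^{a_i}\to\Hom^{p+1}(S_i,S_u).\qedhere$$
\end{proof}

A \emph{cycle} is an oriented closed walk of length at least $2$ without repeated vertices. It is \emph{chordless} if it has length at least $3$ and is an induced subgraph. Chordless cycles generate $H_1(G,\ZZ)$. Functions on oriented edges are extended additively to walks. Thus $c(\gamma)+c(\gamma^{-1})=lm$ if $\gamma$ has length $l$.

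\begin{lem}\label{cycles}
A chordless cycle $\gamma$ of length $l$ in $G\in\cG$ is of one of three kinds: \emph{positive}, with $c(\gamma)=m-1$; \emph{negative}, with $c(\gamma^{-1})=m-1$; or \emph{neutral}, with $c(\gamma)\in\{m,2m,\dots,(l-1)m\}$.
\end{lem}

\begin{proof}
We may assume $G=\gamma$ and $2c(\gamma)\leq lm$. For consecutive vertices $p\to x\to q$, call $c_{px}-c_{qx}$ the \emph{turn} at $x$. The turns add up to $2c(\gamma)-lm\le0$. If they all vanish, mutation at any vertex preserves the graph and $c(\gamma)$, and makes the turns at its neighbours nonzero. So we may assume $c_{px}<c_{qx}$ at some vertex $x$. After $c_{px}$ mutations at $x$, which again preserve $c(\gamma)$, we have $p\in I$ and $q\in O$.

If $l=3$, Lemma \ref{rule} gives $c(\gamma)\in\{m-1,m\}$. If $l\geq4$, we mutate at $x$ once more and delete $x$. This leaves a chordless cycle of length $l-1$ with the same colour. It is not negative, because $(l-2)m+1>lm/2$. We conclude by induction.
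\end{proof}

Put $\eps(\gamma)=1,-1,0$ in the three cases. Then $\eps(\gamma)\equiv-c(\gamma)\pmod m$. As $m\geq3$, this congruence determines $\eps(\gamma)$ among $1,-1,0$.

\begin{defn}
A graph $G\in\cG$ is \emph{balanced} if $\eps$ extends to a homomorphism $H_1(G,\ZZ)\to\ZZ$. A \emph{weight} is an integer valued function $w$ on oriented edges with $w_{ij}+w_{ji}=1$. It is \emph{admissible} if the antisymmetric function $\delta=mw-c$ satisfies $|\delta(\gamma)|\leq1$, or equivalently $\delta(\gamma)=\eps(\gamma)$, for all chordless cycles $\gamma$.
\end{defn}

A graph is balanced if and only if it has an admissible weight. Indeed, we can represent the homomorphism by an antisymmetric function $\delta$ which is congruent to $-c$ modulo $m$ on a spanning forest. The congruence then holds on all edges, and we put $w=(\delta+c)/m$.

A \emph{wheel} consists of a chordless cycle $R$, the rim, and one more vertex $z$, the hub. The edges at $z$ are the spokes, and we allow any number of them. Let $a_1,\dots,a_r$ be their ends in cyclic order. For $r\geq 2$, the \emph{sector} $F_s$ is the cycle $z\to a_s\to\dots\to a_{s+1}\to z$ following the rim.

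\begin{lem}\label{wheel}
An unbalanced wheel in $\cG$ has at least four spokes. If it has exactly four, then $m=3$, and for a suitable orientation and numbering the following hold: the cycle $z\to a_1\to\dots\to a_4\to z$ following the rim has colour $0$; $c_{za_2}=1$; and $a_4$ is not adjacent to $a_1$.
\end{lem}

\begin{proof}
If $r\leq1$, or if $r=2$ and $a_1,a_2$ are adjacent, the chordless cycles are independent in homology and the wheel is balanced. Otherwise the chordless cycles are, up to orientation, the \emph{faces} $F_1,\dots,F_r,R^{-1}$. The only relation between them is that their sum is zero. Hence the sum $e$ of their values $\eps$ is a nonzero multiple of $m$. Choose the orientation so that $e>0$. Then at least three faces are positive.

The colours of $f$ positive faces add up to $f(m-1)$, and an edge shared by two of them contributes $m$. So they share at most $f-1$ edges. For $r\leq3$ any two faces share an edge, and we have a contradiction.

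Let $r=4$. Any four faces share at least four edges. Hence exactly three faces are positive, $e=m=3$, and the other two faces are neutral. Any three faces share at least two edges. So the positive faces share exactly two, and all their other edges have colour $0$. If $R^{-1}$ were positive, the positive sectors would be opposite, say $F_1$ and $F_3$. Then $c(F_2^{-1})=0$, against Lemma \ref{cycles}. So we may assume that $F_1,F_2,F_3$ are positive, and the first two assertions follow. Let $P$ be the arc of the rim from $a_4$ to $a_1$. Then $c(P)=c(R)\geq m$ and $c(P^{-1})=c(F_4^{-1})\geq m$, so $P$ has at least two edges.
\end{proof}

For a weight $w$ on $G$, define a weight $w'$ on $G'=\mu_jG$ by
\begin{equation}\label{transport}
w'_{ij}=w_{ij}+1,\qquad w'_{iu}=w_{ij}+w_{ju}\qquad(i\in I,\ u\in O)
\end{equation}
on the edges of these two types, and by $w'=w$ on all other edges.

\begin{lem}\label{mutweight}
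Let $w$ be admissible. If $G'$ is balanced, or if $j$ has degree at most $3$, then $w'$ is admissible.
\end{lem}

\begin{proof}
Put $\delta'=mw'-c'$. For $i\in I$ and $u\in O$ we have
$$\delta'_{ij}=\delta_{ij},\qquad\delta'_{ju}=\delta_{ju}-1,\qquad \delta'_{iu}=\delta_{ij}+\delta_{ju}+c_{ju}-c'_{iu}.$$
If $i,u$ are adjacent in $G$, the triangle $i\to j\to u\to i$ has $\eps=c_{iu}-c_{ju}$, so that likewise $\delta_{iu}=\delta_{ij}+\delta_{ju}+c_{ju}-c_{iu}$. Let $\gamma$ be a chordless cycle of $G'$. We show that $|\delta'(\gamma)|\leq1$.

\emph{Case 1: $\gamma$ misses $I$ or misses $O$.} Then $\gamma$ is chordless in $G$ and $\delta'(\gamma)=\delta(\gamma)$. In the other cases we assume that $\gamma$ meets both sets.

\emph{Case 2: $\gamma$ contains $j$.} Orient it to contain $i\to j\to u$ with $i\in I$ and $u\in O$. If it is a triangle, then $\delta'(\gamma)=c'_{iu}-c_{ju}-1\in\{-1,0\}$. Otherwise $i,u$ are not adjacent in $G'$, so $c_{iu}=c_{ju}+1$. Replacing $i\to j\to u$ by $i\to u$ gives a chordless cycle of $G$ on which $\delta$ takes the value $\delta'(\gamma)$.

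\emph{Case 3: $\gamma$ avoids $j$ and contains exactly two neighbours of $j$, which are consecutive.} Orient it to contain $i\to u$. If $i,u$ are not adjacent in $G$, inserting $j$ gives a chordless cycle of $G$ on which $\delta$ takes the value $\delta'(\gamma)$. Otherwise $\gamma$ is chordless in $G$, and $\delta'(\gamma)-\delta(\gamma)=c_{iu}-c'_{iu}\in\{0,1\}$. The value $\delta'(\gamma)=2$ would give $c'(\gamma)=m-2$, against Lemma \ref{cycles}.

\emph{Case 4: all remaining cycles.} Here $\gamma$ is the rim of a wheel with hub $j$ whose sectors are chordless. By Cases 1 and 2, $\delta'=\eps$ on the sectors. The wheel is balanced, by hypothesis or by Lemma \ref{wheel}. Since $\gamma$ is the sum of the sectors, $\delta'(\gamma)=\eps(\gamma)$.
\end{proof}

\section{Existence of admissible orders}

\begin{thm}\label{balanced}
Every graph in $\cG$ is balanced.
\end{thm}

\begin{proof}
Suppose not, and let $\cB$ be the class of unbalanced graphs in $\cG$ with the least number of vertices. If $G\in\cB$ and $j$ has degree at most $3$, then $\mu_jG\in\cB$. For otherwise Lemma \ref{mutweight} would show that $\mu_j^{m+1}G$ is balanced. All mutations below are at vertices of degree at most $3$, so we stay in $\cB$. We call a vertex $x$ \emph{uniform} if $c_{vx}$ is the same for all its neighbours $v$.

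\smallskip

Step 1. {\it If a vertex $v$ of $G\in\cB$ has degree at least $4$, then $G-v$ is a chordless cycle.}

Let $N$ be the set of neighbours of an arbitrary vertex $v$. A \emph{link} is an induced path of $G-v$ whose two ends are distinct and are its only vertices in $N$. Joining the ends of a link $P$ to $v$ gives a chordless cycle $\widehat P$, and every chordless cycle through $v$ arises in this way. By minimality, there is an antisymmetric function $\delta$ on $G-v$ which agrees with $\eps$ on chordless cycles. Put $\lambda(P)=\eps(\widehat P)-\delta(P)$.

As $G$ is unbalanced, there is no function $f:N\to\ZZ$ with $f(a)-f(b)=\lambda(P)$ for all links $P$ from $a$ to $b$. Hence there is a closed chain of links $P_1,\dots,P_r$ with $\sum\lambda(P_s)\neq0$. Choose $r$ minimal. Then the starting points $a_1,\dots,a_r$ are distinct, and no link joins two of them which are not cyclically consecutive. The subgraph induced on $v$ and these links is unbalanced, because an extension of $\eps$ to it would agree with $\delta$ on the closed walk $P_1\cdots P_r$. So this subgraph is $G$, and $v$ has degree $r$.

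Let $r\geq4$ and let $K$ be a component of $G-v-N$. Any two vertices of $N$ with neighbours in $K$ are joined by a link, so they are consecutive. Hence there are at most two such vertices. It follows that the interiors of different $P_s$ lie in different components, and have no neighbours in $N$ except the ends of their own link. The edges inside $N$ are links too. Therefore $P_1\cdots P_r$ is a chordless cycle.

\smallskip

Step 2. {\it In $G\in\cB$, every vertex has two non-adjacent neighbours, and every vertex of degree $2$ is uniform.}

If the neighbours of $v$ were pairwise adjacent, all links in Step 1 would be edges. Then $G$ would be complete with at most four vertices, hence balanced by Lemma \ref{wheel}. If a vertex of degree $2$ were not uniform, repeated mutation at it would make its neighbours adjacent.

Note that mutation at a uniform vertex only rotates the colours of the edges at that vertex.

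\smallskip

Step 3. {\it All vertices of all graphs in $\cB$ have degree at most $3$.}

Otherwise $\cB$ contains a wheel, by Step 1. Consider any wheel in $\cB$, with hub $z$. It has at least four spokes, and its rim vertices have degree at most $3$. Let $p,x,q$ be consecutive on the rim. We claim:
\begin{itemize}
\item[$(*)$] if $c_{px}=0\neq c_{qx}$, then there are exactly four spokes and $\mu_x$ destroys one of them.
\end{itemize}
Indeed, $\mu_x$ creates the chord $pq$, so afterwards $z$ has degree at most $3$ by Step 1. By Lemma \ref{rule}, at most one spoke can disappear.

If $p,q$ both lie in $I$ or both lie in $O$, then $\mu_x$ gives another wheel in $\cB$ with the same rim. As in the proof of Lemma \ref{cycles}, such mutations lead to the situation of $(*)$. So $\cB$ contains a wheel with four spokes, and it has the form given in Lemma \ref{wheel}.

In this wheel, let $x=a_4$, with predecessor $p$ and successor $q$ on the rim. Then $q$ has degree $2$. Mutating at $q$ if necessary, we may assume $c_{qx}\neq0$. We have $c_{px}=0$ and $c_{zx}=3$. By $(*)$, the mutation $\mu_x$ destroys a spoke, which can only be $zp$. So $p=a_3$. In the new graph, the cycle
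$$z\to a_2\to\dots\to a_3\to x\to z$$
is chordless and has colour $1+0+3+1=5$. As $m=3$, this contradicts Lemma \ref{cycles}.

\smallskip

Step 4. {\it No graph in $\cB$ has a vertex of degree $2$.}

Let $y$ have just the two neighbours $x$ and $x'$, which are not adjacent. We first claim:
\begin{itemize}
\item[$(**)$] $x$ has two further neighbours $p,q$, with $c_{px}=0$ and $c_{qx}=m$.
\end{itemize}
By mutating at $y$ we arrange that $c_{yx}=2$. The mutation $\mu_x$ changes $c_{xy}$ but not $c_{x'y}$. By Step 2 it must give $y$ a new neighbour, so there is a vertex $p$ with $c_{px}=0$. The same argument applies to the mutation leading from $\mu_x^mG$ back to $G$. Its set $I$ is therefore nonempty, and this gives $q$.

By Step 2, $p$ has a neighbour $r\notin\{x,q\}$, and $r\neq y$ since $p\ne x'$. In $\mu_xG$, the vertex $p$ has the neighbours $x,y,r$, so by Step 3 it is not adjacent to $q$. By Lemma \ref{rule}, $\mu_x$ has destroyed an edge $pq$. Hence $q$ has degree $2$ in $\mu_xG$. Applying $(**)$ to $q$ and its neighbour $x$ in this graph, we get $c'_{yx}\in\{0,m\}$. But $c'_{yx}=1$.

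\smallskip

Step 5. {\it The final contradiction.}

All vertices of all graphs in $\cB$ now have degree $3$. Let $x$ be a vertex which is not uniform, and mutate at $x$ until $I\neq\emptyset$. So far the underlying graph is unchanged. One of $I,O$ is a singleton $\{p\}$ and the other is a pair $\{q,r\}$. The next mutation at $x$ preserves the degrees of $q$ and $r$, so it creates neither $pq$ nor $pr$. By Lemma \ref{rule} both are already edges. Thus a non-uniform vertex has a neighbour adjacent to both of its other neighbours.

Some graph in $\cB$ has a non-uniform vertex $x$, for if all vertices are uniform, one mutation makes its neighbours non-uniform. Let $p,q,r$ be as above. By Step 2, $q$ and $r$ are not adjacent. So the third neighbour $s$ of $q$ is adjacent to neither $x$ nor $p$, and $q$ is uniform. The same argument shows that $q$ is uniform after mutation at $s$. But this mutation changes $c_{sq}$ and preserves $c_{xq}$.
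\end{proof}

A total order of the vertices defines the weight with $w_{ij}=0$ for $i<j$ and $w_{ij}=1$ for $i>j$. We call the order \emph{admissible} if this weight is. \emph{Rotation}, which makes the last vertex the first, preserves the weights of closed walks and hence admissibility.

\begin{cor}\label{order}
The graph of each seed has an admissible order. For such an order, every cycle $\gamma$ of length $l$ satisfies
$$w(\gamma)\geq1\qquad\text{and}\qquad c(\gamma)\geq(m+1)w(\gamma)-l+1 .$$
\end{cor}

\begin{proof}
Let $w$ be any admissible weight. The inequalities are clear for $l=2$. They hold for chordless cycles, whose weights are $1$, $l-1$ and $c(\gamma)/m$ in the three cases of Lemma \ref{cycles}. If a chord splits $\gamma$ into two cycles, then their weights, colours and lengths add up to $w(\gamma)+1$, $c(\gamma)+m$ and $l+2$. So the inequalities hold in general by induction.

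In particular, the least weight $h(v)$ of a walk ending at $v$ is finite. The weight $w_{uv}+h(u)-h(v)$ is admissible and nonnegative, so its values are $0$ and $1$. Its edges of weight $0$ form an acyclic orientation. Any total order extending this orientation is admissible.
\end{proof}

\section{From seeds to exceptional collections}

In this section $m\geq1$, the quiver $\overline Q$ has no loops, and its vertices are totally ordered. Interchanging some arrows with their duals as in \cite[Lemma 4.6]{G2}, we may assume that $Q$ consists of the increasing arrows. Write
$$W=W_1+W_2+\cdots,$$
where the cycles in $W_s$ contain $s$ decreasing arrows. The decreasing arrows and the $t_i$ generate a closed dg ideal. The quotient $A=(kQ,d)$ is a finite dimensional dg algebra which depends only on $W_1$. The lowest part of the equation $\{W,W\}=0$ is $\{W_1,W_1\}=0$, and $\widehat\Pi(Q,m+2,W_1)$ is the completed $(m+2)$-Calabi-Yau completion of $A$ \cite[Section 6]{Ke}.

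The simple $A$-modules form a full exceptional collection $\cE_0$ in $\operatorname{per}A$. The braid group acts on such collections \cite{Bo}. A generator replaces two consecutive members $X,Y$ by $Y,R_YX$, where $R_YX$ is defined by a triangle of the form \eqref{twist}. On ordered families of spherical objects of $\cD$ we have the corresponding move $(X,Y)\mapsto(Y,T_Y^{-1}X)$. We call both \emph{braid moves}. For orthogonal $X,Y$ they are transpositions.

Let $\cO$ be the orbit of $\cE_0$ under the braid group and shifts of members. Thus $A$ is totally pure if every collection in $\cO$ is pure. Let $\Phi:\operatorname{per}A\to\cD$ be the restriction along $\Pi\to A$. The next lemma is a form of Seidel's comparison of twists with mutations of directed subcategories \cite{Se}.

\begin{lem}\label{phi}
For $(E_1,\dots,E_n)\in\cO$, the objects $\Phi E_i$ are spherical, and $\Phi$ is bijective on $\Hom^*(E_i,E_j)$ for $i<j$. Moreover, $\Phi$ commutes with braid moves.
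\end{lem}

\begin{proof}
For $\cE_0$, both $\Hom$-spaces are dual to the span of the arrows from $i$ to $j$. Assume the first two claims for some collection, and apply a move to $X,Y$. Put $V=\Hom^*(X,Y)$. Then $\Phi R_YX\simeq T_{\Phi Y}^{-1}\Phi X$, which is spherical. The five lemma gives bijectivity for all new pairs except $(Y,R_YX)$.

For this pair, both spaces have dimension $\dim V$. The map is, up to shift, the restriction to $V^*\otimes\mathrm{id}$ of the second map in the exact sequence
$$\Hom^*(\Phi Y,\Phi X)\to V^*\otimes\Hom^*(\Phi Y,\Phi Y)\to\Hom^{*+1}(\Phi Y,\Phi R_YX).$$
No composition $\Phi Y\to\Sigma^p\Phi X\to\Phi Y$ is invertible, because these objects are indecomposable and their classes are part of a basis of $K_0(\cD)$. So the image of the first map meets $V^*\otimes\mathrm{id}$ trivially, and our map is bijective. Inverse moves are treated dually.
\end{proof}

We call $\cE\in\cO$ a \emph{model} of an ordered family $\cS$ if $\cS\simeq\alpha\Phi\cE$ for a triangle autoequivalence $\alpha$ of $\cD$. By Lemma \ref{phi} and the Calabi-Yau property, a model of a seed determines its coloured quiver. Braid moves and shifts of $\cS$ can be performed on the model. So can rotation: moving the last member $S_n$ to the front by $n-1$ braid moves gives $T_{S_n}^{-1}(\Sigma^{-m-1}S_n,S_1,\dots,S_{n-1})$.

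\begin{lem}\label{braid}
Let $\cS$ be an ordered pure seed of spherical objects, with graph $G$ and last vertex $j$. Assume that
\begin{itemize}
\item[$(\dagger)$] no increasing path of $G-j$ leads from $I$ to $O$.
\end{itemize}
Then $\mu_j\cS$, suitably ordered, is obtained from $\cS$ by a shift and braid moves which depend only on the ordered coloured graph. If $\mu_j\cS$ is pure, the weight of its order is given by \eqref{transport}.
\end{lem}

\begin{proof}
Let $U\supseteq I$ be the set of ends of increasing paths of $G-j$ starting in $I$. It is disjoint from $O$. By transposing orthogonal neighbours, we bring $U$ directly before $j$. Then we move $S_j$ past $U$ and shift it. This replaces $S_v$ by $T_{S_j}^{-1}S_v=S'_v$ for $v\in U$, so the result is $\mu_j\cS$. In the new order, $O$ precedes $j$ and $I$ follows $j$. Every edge of $G-j$ keeps the order of its ends. This is \eqref{transport}.
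\end{proof}

If $(\dagger)$ fails, take a shortest increasing path $v_0\to\dots\to v_r$ from $I$ to $O$. It is induced, and its inner vertices are not adjacent to $j$. So we get a chordless cycle
\begin{equation}\label{bad}
\gamma=(v_0\to\dots\to v_r\to j\to v_0),\qquad r\geq1,\quad c_{v_0j}=0,\quad c_{v_rj}\geq1 .
\end{equation}

\begin{thm}\label{structure}
Let $m\geq3$, let $\Pi$ be non-degenerate, and choose an admissible order of its vertices. Then every seed has an admissible order with a model in $\cO$. Every good dg algebra $\widetilde\Pi$ with the same quiver and the same $W_1$, in particular the completed Calabi-Yau completion of $A$, is non-degenerate. It has the same coloured quiver as $\Pi$ after every sequence of mutations.
\end{thm}

\begin{proof}
We show by induction that the seeds of $\Pi$ and $\widetilde\Pi$ reached by the same sequence of mutations have a common model, for an order which is admissible for the seed of $\Pi$. By Lemma \ref{phi}, this proves everything. The initial seeds have the model $\cE_0$.

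To mutate at $j$, we first rotate until $j$ is last. A cycle \eqref{bad} would have weight $1$ and colour at least $m+1$. But for an admissible weight, a chordless cycle of weight $1$ has colour $m-1$ or $m$. So $(\dagger)$ holds. By Lemma \ref{braid}, both seeds are mutated by the same operations on the model. The new order is admissible by Theorem \ref{balanced} and Lemma \ref{mutweight}. Inverse mutations are covered as well, since $\mu_j^{-1}\cS\simeq T_{S_j}\mu_j^m\cS$.
\end{proof}

With Corollary \ref{order}, this proves part 1) of Theorem \ref{main}. It also gives a coloured analogue of the Alexander polynomial of \cite{FN}, which is now always defined.

\begin{cor}
Let $m\geq3$ and let $\Pi$ be non-degenerate. For a seed with an admissible weight $w$, let $M$ be the matrix with
$$M_{ii}=1-t,\qquad M_{ij}=(-1)^{\delta_{ij}+1}(-t)^{w_{ij}}\dim\Hom^*(S_i,S_j)$$
for adjacent $i,j$, and with zero entries elsewhere. Then $\det M$ is the same for all seeds and all admissible weights.
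\end{cor}

\begin{proof}
Two admissible weights differ by a coboundary, so their matrices are conjugate by a diagonal matrix. For an order with a model, $M=B-tB^{T}$, where $B$ is the matrix of the Euler form of $A$ in the basis of $K_0(\operatorname{per}A)$ given by the model. The determinant does not depend on the basis.
\end{proof}

\begin{thm}\label{sufficient}
Let $m\geq1$. If $A$ is totally pure, then $\Pi$ is non-degenerate.
\end{thm}

\begin{proof}
A seed with a model is pure and consists of spherical objects. So, by the induction used for Theorem \ref{structure}, it suffices to exclude a cycle \eqref{bad} in such a seed.

We define colours for subcollections of members of $\cO$ as before; they are now arbitrary integers. We claim that whenever $v_0<\dots<v_r<j$ form a chordless cycle in this order,
$$c_{v_0j}\geq c(v_0\to\dots\to v_r\to j).$$
This contradicts \eqref{bad}, since the colours of a seed are nonnegative.

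Shifting $E_{v_0}$ changes both sides equally, so we may assume $c_{v_0v_1}=0$. Let $X=R_{E_{v_1}}E_{v_0}$. It fits in a triangle $E_{v_1}^a\to X\to E_{v_0}\to\Sigma E_{v_1}^a$. The family $(X,E_{v_2},\dots,E_{v_r},E_j)$ is a subcollection of a member of $\cO$, because the objects between $E_{v_0}$ and $E_{v_1}$ can first be moved away. If $r=1$, the purity of $\Hom^*(X,E_j)$ gives $c_{v_0j}-c_{v_1j}\in\{0,1\}$, as in Lemma \ref{rule}. If $r\geq2$, the new family is a shorter chordless cycle for which both sides of the inequality are unchanged. The claim follows by induction.
\end{proof}

\section{The classification for large $m$ and examples}

\begin{thm}\label{large}
Let $m\geq\max(3,n-1)$, let $\Pi$ be non-degenerate, and choose an admissible order. Then $A$ is totally pure. If moreover $m\geq2n-4$, then $\Pi$ is the $(m+2)$-Calabi-Yau completion of $A$.
\end{thm}

\begin{proof}
Let $\cS$ be a seed with an admissible order. By Corollary \ref{order}, every cycle has colour at least $1$, and every cycle of weight at least $2$ has colour at least $m+2$.

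\smallskip

Step 1. {\it Let $i<j$ be consecutive in the order and adjacent in the graph. Then, by shifting the members of $\cS$, we can obtain a seed in which $I=\{i\}$ at the vertex $j$.}

We may work in the connected component of $i$. Put $b_{uj}=c_{uj}-1$ for $u\neq i$, and $b=c$ on the other oriented edges. Then $b\geq0$ on all cycles. Let $s_v$ be the least value of $b$ on a walk from $i$ to $v$. A path $P$ from $i$ to $j$ other than the edge is not increasing. So it forms with $j\to i$ a cycle of weight at least $2$, and $c(P)\geq c_{ij}+2$. Hence $s_i=0$ and $s_j=c_{ij}$. The family $(\Sigma^{s_v}S_v)$ has the colours
$$c_{uv}+s_u-s_v\geq c_{uv}-b_{uv}\geq 0 .$$
The colour from $i$ to $j$ is $0$, and the other colours towards $j$ are positive.

It remains to reach this family by mutations, after adding a constant to $s$ so that $s\geq0$. Suppose $s\neq0$, and let $L$ be the set where $s$ is maximal. If $v\in L$ and $c_{uv}=0$, then $u\in L$. No cycle has colour $0$, so some $v\in L$ has no incoming edge of colour $0$. Mutation at $v$ just shifts $S_v$. We lower $s_v$ by one and repeat. The colours of cycles do not change, so the order stays admissible.

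\smallskip

Step 2. {\it $A$ is totally pure.}

Apply a braid move to consecutive vertices $i<j$ of $\cS$. If they are not adjacent, it changes neither the seed nor the weight. Otherwise we may assume $I=\{i\}$, by Step 1. Up to a shift, the move then gives $\mu_j\cS$, with $i$ and $j$ interchanged in the order. The weight of this order is \eqref{transport}, so it is admissible by Theorem \ref{balanced} and Lemma \ref{mutweight}.

Hence every positive braid sends $\cE_0$, up to shifts, to a model of a seed, and this is pure. Every braid is a positive braid times a power of the full twist. Up to shifts, the full twist acts on full exceptional collections by the inverse Serre functor \cite{Bo}, so it preserves purity.

\smallskip

Step 3. {\it If $m\geq 2n-4$, then $W=W_1$.}

Decomposing a closed walk $\gamma$ into cycles, we get $c(\gamma)\geq(m+2-n)w(\gamma)$ from Corollary \ref{order}. For $w(\gamma)\geq2$ this is at least $m$, whereas the terms of $W$ have colour $m-1$. So $W=W_1$. Since all cycles have positive colour, there are finitely many paths of each degree, and completion has no effect.
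\end{proof}

This completes the proof of Theorem \ref{main}. In the situation of part 4), the algebra $H^0\Pi$ is finite dimensional, and $\cC_\Pi$ is the $m$-cluster category of $A$. That is, it is the triangulated hull of $\operatorname{per}A/\nu\Sigma^{-m-1}$, where $\nu$ is the Serre functor \cite{Am,G1,HI}.

\begin{example}
The following full exceptional collections have pure braid orbits.
\begin{itemize}
\item[a)] Any one in the derived category of an acyclic quiver or of a weighted projective line. Indeed, for an exceptional pair $(X,Y)$ in a hereditary category, a nonzero map $X\to Y$ is injective or surjective \cite{HR}, and this forces $\Hom^1(X,Y)=0$.
\item[b)] Any one on a complex del Pezzo surface, where every exceptional pair is pure \cite{KO}.
\item[c)] The Beilinson collection on $\mathbb P^r$, all of whose mutations are strong up to shifts \cite{Bo}.
\end{itemize}
Shift the members of such a collection so that the morphisms between them have positive degrees, and let $m$ be at least the largest of these degrees. Let $A=(kQ,d)$ be the Koszul dual of the minimal $A_\infty$-endomorphism algebra of the collection. Then the collection corresponds to the simple $A$-modules. The Calabi-Yau completion $\Pi$ is good. Its zeroth homology is finite dimensional, because all decreasing arrows have negative degree. By Theorem \ref{sufficient} and Proposition \ref{exchange}, every almost complete summand of a reachable $m$-cluster tilting object of $\cC_\Pi$ has exactly $m+1$ complements. The same holds after adding higher terms $W_2+W_3+\cdots$, subject to $\{W,W\}=0$.
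\end{example}

\begin{rem}\label{limits}
Part 1) of Theorem \ref{main} fails for $m=1$. Take the quiver of the octahedron, viewed as a triangulated sphere with six punctures. Over $\mathbb C$ it has a non-degenerate potential \cite{DWZ}. Each arrow lies on exactly one of eight oriented triangles and on exactly one of six oriented chordless squares. Every non-degenerate potential contains all fourteen cycles \cite[Proposition 2.4]{GLS}. If $W_1$ were non-degenerate, each of them would contain exactly one decreasing arrow. The quiver would then have both eight and six decreasing arrows.

For $m=2$, the residue of $c(\gamma)$ no longer distinguishes positive from negative cycles, and our proof does not apply. For $3\leq m<n-1$, Theorem \ref{structure} shows that non-degeneracy is a property of $A$, but we do not know whether it implies total purity.
\end{rem}

\end{document}
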